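\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\hspace{-\parindent}\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{properties}[thm]{Properties}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\iso}{\cong}
\newcommand{\QS}{Q\Sigma}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

\title[The relative quantum connection]{Steenrod operations and the\\ relative quantum connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
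The equivariant symplectic cohomology of a monotone symplectic manifold, relative to a smooth anticanonical divisor, carries a connection. Pomerleano and Seidel conjectured a polynomial relation for its $p$-curvature. We prove their conjecture by identifying a multiple of the $p$-curvature with a Steenrod operation. If $p$ does not divide the anticanonical degree, we also determine all such relations.
\end{abstract}

\maketitle

\section{Introduction}
The $p$-curvature of a connection in characteristic $p$ is a linear map, and one can ask which polynomial equations it satisfies. For the Gauss-Manin connection of a smooth proper family with $(n-1)$-dimensional fibres, Katz showed that its $n$-th power is zero \cite{katz70}. This paper concerns the same question on the other side of mirror symmetry.

Let $M$ be a closed connected symplectic manifold of dimension $2n>0$, whose symplectic class equals $c = c_1(M)$. Take formal variables $q,u$ of degree $2$. We write $\ast$ for the quantum product, in which spheres of Chern number $k$ have weight $q^k$. The quantum connection on $H^*(M)[u,q^{\pm 1}]$ is
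\begin{equation} \label{eq:connection}
\nabla x = u\partial_q x + q^{-1} c \ast x.
\end{equation}
Let $f$ be the minimal polynomial of $q^{-1}c$ in complex quantum cohomology. It is monic and has integer coefficients. Let $D \subset M$ be a smooth anticanonical divisor, meaning a symplectic hypersurface dual to $c$ whose complement is Weinstein \cite[Definition 1.2]{ps26}. To this, Pomerleano and Seidel \cite{ps23,ps24} associate the equivariant deformed symplectic cohomology $\mathit{SH}^*_{u,q}(M,D;\bZ)$. It is a $\bZ[u,q]$-module with a connection $\nabla$, which is defined without inverting $q$, and which becomes \eqref{eq:connection} once $q$ is inverted. Fix a prime $p$ such that
\begin{equation} \label{eq:no-torsion}
\text{$H^*(M;\bZ)$ has no $p$-torsion.}
\end{equation}
Our subject is \cite[Conjecture 1.21]{ps26}:
\begin{quote}
{\em The endomorphism $q^{np} f(\nabla^p)$ of $\mathit{SH}^*_{u,q}(M,D;\bZ)$ vanishes mod $p$.}
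\end{quote}
Under mirror symmetry, $\nabla$ becomes a superpotential with Calabi-Yau fibres of dimension $n-1$, the roots of $f$ become its critical values, and $q$ acts as the Gauss-Manin connection. The conjecture is therefore a form of Katz' theorem which takes the singular fibres into account.

Two weaker statements are known. Each element is annihilated mod $p$ by $q^A f(\nabla^p)$ for some $A$ \cite[Corollary 1.16]{ps26}. This comes from the equality between the $p$-curvature of \eqref{eq:connection} and a quantum Steenrod operation, which was conjectured by Etingof and Lee \cite{lee25}, proved up to a nilpotent term in \cite{chen24}, and proved in full for monotone manifolds in \cite[Proposition 1.7]{ps26}. If $p \geq n+3$, each element is also annihilated mod $p$ by $q^{np}f(\nabla^p)^B$ for some $B$ \cite[Corollary 1.20]{ps26}. That uses a Fontaine-Laffaille structure obtained from the wrapped Fukaya category. For related results on the $p$-curvature of dg categories, see \cite{rezchikov26, chen26}.

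We prove the conjecture as stated, including $p = 2$ (Corollary \ref{th:conjecture}). It follows from an identity, valid mod $p$ for every polynomial $g$ (Theorem \ref{th:main}):
\begin{equation} \label{eq:intro}
q^{np} g(\nabla^p) = \QS^{\rel}_{q^n g(q^{-1}c)}.
\end{equation}
The right hand side is an extension, to deformed symplectic cohomology, of a quantum Steenrod operation of $M$. If $p$ does not divide $\int_M c^n$, the exponent $np$ is optimal, and we find all polynomial relations between $u$, $q^p$ and $\nabla^p$ (Theorem \ref{th:sharp}).

Our argument has a formal resemblance to one in Seidel's paper \cite{seidel26}, which studies an abstract model of deformed symplectic cohomology. The idea there is to put $p$-curvature and Steenrod operations into one class of $q$-linear operations, show that members of that class are determined by their leading terms, and compare only those terms. The suggestion that the conjecture should follow from such a comparison is due to \cite{ps26}. It is not known whether Floer complexes satisfy the chain level axioms of \cite{seidel26}, so we cannot quote the theorem from there. We work on cohomology instead, with leading terms defined by the action filtration.
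\begin{itemize} \itemsep.5em
\item Section \ref{sec:closed} concerns $M$ alone. We show that mod $p$, all iterates of \eqref{eq:connection} have poles of order at most $np$, and that the coefficient of $q^{-np}$ is a multiple of the point class. This removes the obstruction to defining the right hand side of \eqref{eq:intro}.

\item Section \ref{sec:filtration} analyzes the leading terms of the relative connection. We deduce what we need from the Weyl relation and the $p$-torsion in the equivariant cohomology of spaces of multiply covered orbits. Section \ref{sec:relative} then proves uniqueness and makes the comparison.
\end{itemize}

No new moduli spaces appear. The Floer-theoretic input is listed in Properties \ref{th:floer}; it includes the action filtration underlying the computation in \cite{ps24}, in addition to the outcome of that computation. Our relative operations are defined algebraically, and only for classes of degree $2n$. We do not compare them with operations defined by counting Floer cylinders, and so make no claim about the relative Etingof-Lee conjecture as formulated in \cite[Remark 1.15]{ps26}.

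\section{The closed manifold\label{sec:closed}}
We assume \eqref{eq:no-torsion} throughout, and write $\bF = \bF_p$ and $H = H^*(M;\bF)$. The class dual to a point is denoted by $\mu$. The divisor plays no part in this section.

\subsection{The Weyl algebra}
Let $W$ be the graded algebra over $\bZ[u]$ generated by $q$ and $\nabla$, of degrees $2$ and $0$, with $\nabla q - q\nabla = u$. By induction on $k$, one has
\begin{align}
\label{eq:weyl-1}
& q^{k+1}\nabla = (q\nabla - ku)\,q^k, \\
\label{eq:weyl-2}
& q^k \nabla^k = (\nabla q - u)(\nabla q - 2u) \cdots (\nabla q - ku).
\end{align}
The elements $q^p$ and $\nabla^p$ are central in $W/pW$. The formula \eqref{eq:connection} makes $H[u,q^{\pm 1}]$ into a $W$-module, and the action of $\nabla^p$ on it is the $p$-curvature.

\subsection{Quantum Steenrod operations}
Write $\Lambda = H^*(B(\bZ/p);\bF) = \bF[u,\theta]$. Here $|\theta| = 1$, with $\theta^2 = 0$ for odd $p$ and $\theta^2 = u$ for $p = 2$. Each $b \in H[q]$ gives a $\Lambda[q]$-linear endomorphism $\QS_b$ of $H \otimes \Lambda[q]$ \cite{fukaya97, seidel-wilkins22}. We extend it over $u^{-1}$ and $q^{-1}$ when necessary. The following facts are \cite[Properties 2.1, Lemma 2.2 and Proposition 1.7]{ps26}; parts (i)--(iv) go back to \cite{seidel-wilkins22}.

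\begin{properties} \label{th:steenrod}
(i) $\QS_b$ is additive in $b$. One has $\QS_{qb} = q^p\QS_b$ and $\QS_1 = \mathit{id}$.

(ii) If $|b|$ is even, $\QS_b \QS_{b'} = \QS_{b \ast b'}$.

(iii) For homogeneous $b \in H$, the $q^0$ term of $\QS_b$ is cup product with the total Steenrod power $\mathit{St}(b)$. Modulo $H^{>|b|} \otimes \Lambda$, that class is the product of $b$ and a unit of $\Lambda[u^{-1}]$.

(iv) $\QS_b$ commutes with $\nabla$.

(v) If $|b|$ is even, $\QS_b$ preserves $H[u,q]$.

(vi) $\nabla^p = q^{-p}\QS_c$.
\end{properties}

\subsection{Bounding the poles}
We use two subspaces of $H[u,q^{\pm 1}]$,
\begin{equation}
Y = q^{-1}H^{\geq 2}[u] \oplus H[u,q], \qquad
Z = \bF[u]\mu \oplus qH[u,q].
\end{equation}
The first step is to show that, up to a high power of $q$, the operation $\QS_\mu$ has rank one. Write
\begin{equation}
E = H \otimes \Lambda[u^{-1}][q], \qquad \sigma = \QS_\mu(1), \qquad J = \Lambda[u^{-1}][q]\,\sigma \subset E.
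\end{equation}

\begin{lemma} \label{th:rank-one}
$\QS_\mu(Y) \subset J + q^{2p-1}E$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation} \label{eq:point-product}
\mu \ast b \in q^2 H[q] \quad \text{for all } b \in H^{>0}.
\end{equation}
The $q^0$ term vanishes for degree reasons. Pseudo-holomorphic spheres of Chern number $1$ are simple. For a generic almost complex structure, the space of such spheres with one marked point has dimension $2n-2$. They therefore miss a generic point, and the $q^1$ term vanishes too.

Choose a homogeneous basis $b_0 = 1, b_1,\dots,b_l$ of $H$. By Properties \ref{th:steenrod}(iii), the classes $\mathit{St}(b_j)$ form a basis of $E/qE$ over $\Lambda[u^{-1}]$. Given $y \in Y$, we can therefore solve order by order in $q$ to get
\begin{equation} \label{eq:expand}
qy \equiv \sum_j g_j\, \QS_{b_j}(1) \mod q^{2p}E, \qquad g_j \in \Lambda[u^{-1}][q].
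\end{equation}
Set $q = 0$ and take the $H^0$-component. This gives zero on the left, and $g_0(0)$ on the right. Hence $g_0$ is divisible by $q$. For $j>0$, Properties \ref{th:steenrod}(i), (ii) and \eqref{eq:point-product} show that
\begin{equation}
\QS_\mu \QS_{b_j}(1) = \QS_{\mu \ast b_j}(1) \in q^{2p}E.
\end{equation}
Apply $\QS_\mu$ to \eqref{eq:expand} and divide by $q$. The outcome is $\QS_\mu(y) \in (q^{-1}g_0)\sigma + q^{2p-1}E$.
\end{proof}

\begin{proposition} \label{th:poles}
Let $b \in H[q]$ have degree $2n$. Then $\nabla^k \QS_b(Y) \subset Z$ for all $k \geq 0$.
\end{proposition}

\begin{proof}
The class $c \ast b$ has degree $2n+2$, hence is divisible by $q$. So $q^{-1}c \ast b$ is again an element of $H[q]$ of degree $2n$. By Properties \ref{th:steenrod}(i), (ii), (vi),
\begin{equation} \label{eq:shift}
\nabla^p \QS_b = \QS_{q^{-1}c \ast b}.
\end{equation}
We may therefore assume that $k \leq p-1$. By additivity, there are two cases to consider.

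Suppose that $b = qb'$, with $b' \in H[q]$ of degree $2n-2$. By Properties \ref{th:steenrod}(iii) and (v), the $q^0$ term of $\QS_{b'}$ takes $H^{\geq 2}[u]$ to $\bF[u]\mu$. Hence
\begin{equation}
\QS_b(Y) = q^p\QS_{b'}(Y) \subset q^{p-1}Z.
\end{equation}
The operator $q\nabla$ preserves $Z$, and $\nabla q^j = q^{j-1}(q\nabla + ju)$. It follows that $\nabla^k(q^{p-1}Z) \subset q^{p-1-k}Z \subset Z$.

Now suppose that $b = \mu$. Since $\nabla(1) = q^{-1}c$ lies in $Y$, Lemma \ref{th:rank-one} gives
\begin{equation}
\nabla\sigma = \QS_\mu(q^{-1}c) \in J + q^{2p-1}E.
\end{equation}
By the Leibniz rule, $\nabla(J + q^jE) \subset J + q^{j-1}E$ for $1 \leq j \leq 2p$. Using Lemma \ref{th:rank-one} once more, we get
\begin{equation}
\nabla^k\QS_\mu(Y) \subset J + q^{2p-1-k}E \subset J + qE.
\end{equation}
An element of $J + qE$ has no pole at $q = 0$. Its constant term is a multiple of $\mathit{St}(\mu)$, hence of $\mu$. On the other hand, $\nabla^k\QS_\mu(Y) \subset H[u,q^{\pm 1}]$ by Properties \ref{th:steenrod}(v). Together, these facts imply the claim.
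\end{proof}

\begin{remark}
For $b = q^n$, this says in particular that $\nabla^k(H) \subset q^{-np}Z$ for all $k$. There is no such bound in characteristic zero, where $\nabla^k(1)$ contains the nonzero term $q^{-k}c(c-u)\cdots(c-(k-1)u)$.
\end{remark}

\section{Leading terms\label{sec:filtration}}
In this section we take coefficients in $R = \bZ_{(p)}$, and study
\begin{equation}
S = \mathit{SH}^*_{u,q}(M,D;\bZ) \otimes R.
\end{equation}
It matters that we have not yet reduced mod $p$, since several maps below are injective only before reduction.

\subsection{Input from Floer theory}
We start with a topological remark. Since $M \setminus D$ is Weinstein, $H_k(M,D;\bZ) \iso H^{2n-k}(M \setminus D;\bZ)$ vanishes for $k<n$. Hence $H_k(D;\bZ) \iso H_k(M;\bZ)$ for $k \leq n-2$. By Poincar\'e duality, $H_k(D;\bZ)$ and $H_{2n-3-k}(D;\bZ)$ have isomorphic torsion subgroups. In view of \eqref{eq:no-torsion}, $H^*(D;R)$ is therefore a free $R$-module. We denote its rank by $m$.

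Let $C$ be the complex from \cite{ps24} whose cohomology is $S$. Its generators over $R[u,q]$ are indexed by Hamiltonian orbits $x$ in $M \setminus D$, each of which winds $w(x) \geq 0$ times around $D$. The exponent of $q$ in the differential records intersections with $D$, so that $C/qC$ is the complex for the $S^1$-equivariant symplectic cohomology of $M \setminus D$. The action filtration consists of the subcomplexes
\begin{equation} \label{eq:action}
C_w = \text{span of the $u^iq^jx$ with $w(x) - j \leq w$.}
\end{equation}
Write $L_w$ for the cohomology of the $w$-th graded piece of the induced filtration of $C/qC$. That piece is generated over $R[u]$ by the orbits with $w(x) = w$.

\begin{properties} \label{th:floer}
(i) $S$ is a graded $W$-module. There is an isomorphism of graded $R[u]$-modules
\begin{equation} \label{eq:additive}
H^*(M;R)[u,q] \oplus \bigoplus_{w \geq 1} H^*(D;R)[u]z^w \iso S,
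\end{equation}
where the symbols $z^w$ have degree $0$. The first summand is preserved by $q$ and $q\nabla$, which act on it by multiplication and by $q$ times \eqref{eq:connection}, respectively.

(ii) The isomorphism is filtered. Namely, for $w \geq 0$, the map $H^*(C_w) \rightarrow S$ is injective, and its image $F_w$ is the sum of the terms in \eqref{eq:additive} up to $z^w$.

(iii) $L_0 \iso H^*(M \setminus D;R)[u]$, and the natural map $F_0 \rightarrow L_0$ is given by setting $q = 0$ and restricting. For $w \geq 1$, $L_w$ is isomorphic as an $R[u]$-module to the Borel equivariant cohomology of the normal circle bundle of $D$, where $S^1$ rotates the fibres $w$ times.
\end{properties}

Part (i) is \cite[Corollary 1.2.4 and Proposition 1.2.8]{ps24}; see also the summary in \cite[Section 1]{ps26}. Part (ii) is the form in which \eqref{eq:additive} is obtained in \cite{ps24}, by a map which is a quasi-isomorphism on each graded piece of \eqref{eq:action}. Part (iii) concerns only the undeformed theory. It consists of the low energy PSS isomorphism and the Morse-Bott computation of local Floer cohomology; for the latter, see e.g.\ \cite{kwon-vankoert16}.

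Since $C_{-1} = qC_0$, we extend the notation by $F_{-1} = qF_0$. Write $G_w = F_w/F_{w-1}$ for $w \geq 0$, so that
\begin{equation}
G_0 = H^*(M;R)[u], \qquad G_w \iso H^*(D;R)[u] \;\; \text{for $w \geq 1$.}
\end{equation}

\begin{lemma} \label{th:q-action}
We have $qF_{w+1} \subset F_w$. The induced map $q: G_{w+1} \rightarrow G_w$ has the following properties.

(i) For $w \geq 1$, it is injective, and its cokernel is isomorphic to $H^*(D;R)[u]/(wu \pm c|_D)$.

(ii) For $w = 0$, its image is contained in $H^{\geq 2}(M;R)[u]$.
\end{lemma}

The sign in (i) depends on conventions, and will not matter.

\begin{proof}
Multiplication by $q$ is an injective chain map $C_{w+1}/C_w \rightarrow C_w/C_{w-1}$, whose cokernel is the complex defining $L_w$. By Properties \ref{th:floer}(ii), the resulting long exact sequence is
\begin{equation} \label{eq:les}
\cdots \rightarrow G_{w+1} \stackrel{q}{\longrightarrow} G_w \longrightarrow L_w \rightarrow \cdots
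\end{equation}
Let $w \geq 1$. The equivariant Euler class of the normal bundle is, up to sign, $wu \pm c|_D$. Multiplication by that class is injective on $H^*(D;R)[u]$, and the Gysin sequence identifies its cokernel with $L_w$. In particular, $L_w$ is a torsion $R[u]$-module. Since $G_{w+1}$ is free, the connecting map in \eqref{eq:les} is zero, which proves (i). For (ii), note that $H^k(M,M \setminus D;R) \iso H^{k-2}(D;R)$, so that restriction to $M \setminus D$ is injective on $H^{\leq 1}(M;R)$.
\end{proof}

\subsection{The leading term of the connection}
We have assumed nothing about how $\nabla$ interacts with the filtration. It turns out that the Weyl relation supplies that information.

\begin{lemma} \label{th:filtered}
$\nabla F_w \subset F_{w+1}$ for all $w \geq -1$.
\end{lemma}

\begin{proof}
For $w = -1$, this holds because $\nabla q = q\nabla + u$ preserves $F_0$. For $w \geq 0$, the injectivity statement in Lemma \ref{th:q-action}(i) implies that
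\begin{equation}
F_w = \{x \in S \,:\, q^w x \in F_0\}.
\end{equation}
If $x \in F_w$, then $q^{w+1}\nabla x = (q\nabla - wu)q^wx \in F_0$ by \eqref{eq:weyl-1}.
\end{proof}

As a consequence, there are induced maps $\nabla: G_w \rightarrow G_{w+1}$ for $w \geq 0$. We give separate names to the lowest ones among the maps induced by $\nabla$ and $q$:
\begin{equation}
\rho = \nabla: G_0 \longrightarrow G_1, \qquad \gamma = q: G_1 \longrightarrow G_0, \qquad N = \rho\gamma.
\end{equation}
By \eqref{eq:connection}, $\gamma\rho$ is cup product with $c$. Hence $N$ is nilpotent.

\begin{lemma} \label{th:isomorphism}
For each $w \geq 1$, the map $\nabla: G_w \rightarrow G_{w+1}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $N_w$ be the endomorphism $q\nabla + wu$ of $G_w$. Then $N_1 = N$, and
\begin{equation} \label{eq:intertwine}
\nabla N_w = N_{w+1}\nabla.
\end{equation}
Arguing by induction, we may assume that $N_w$ is conjugate to $N$, hence nilpotent. Then $q\nabla: G_w \rightarrow G_w$ has determinant $(-wu)^m$.

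Use the same homogeneous basis of $H^*(D;R)$ for $G_w$ and $G_{w+1}$. For degree reasons, $\nabla: G_w \rightarrow G_{w+1}$ has determinant $d \in R$, and $q: G_{w+1} \rightarrow G_w$ has determinant $eu^m$ with $e \in R$. We have just seen that $de = (-w)^m$. Now set $u = 1$. The cokernel of $q$ becomes an $R$-module whose length is the $p$-adic valuation of $e$. By Lemma \ref{th:q-action}(i), that module is also the cokernel of $w \pm c|_D$ on $H^*(D;R)$, a map with determinant $w^m$. Hence $e$ and $w^m$ have the same valuation, and $d$ is a unit.
\end{proof}

\begin{lemma} \label{th:point}
$N^n = 0$, and $\nabla\mu \in F_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{th:isomorphism} and \eqref{eq:intertwine}, the cokernel of $wu - N$ on $G_1$ is isomorphic to that of $q: G_{w+1} \rightarrow G_w$, for any $w \geq 1$. Since $(c|_D)^n = 0$, it is annihilated by $(wu)^n$. Set $u = 1$, which loses no information because $N$ is homogeneous. It follows that
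\begin{equation} \label{eq:resolvent}
w^n(w-N)^{-1} = \sum_{k \geq 0} w^{n-1-k}N^k
\end{equation}
is a matrix with entries in $R$. Let $K$ be the largest integer with $N^K \neq 0$, and suppose that $K \geq n$. Multiplying \eqref{eq:resolvent} by $w^{K-n}$ shows that $N^K$ is divisible by $w$. We can take $w$ to be any power of $p$, which gives a contradiction.

For the second statement, $\rho(c^n) = \rho(\gamma\rho)^n(1) = N^n\rho(1) = 0$. The class $c^n$ is a nonzero integer multiple of $\mu$, and $G_1$ is torsion-free. Therefore $\rho(\mu) = 0$, as claimed.
\end{proof}

\section{Relative operations\label{sec:relative}}
We now reduce mod $p$. After showing that endomorphisms are determined by their leading terms, we construct the relative Steenrod operations and compare them with the $p$-curvature. The last part of the section shows that the result is optimal.

\subsection{Uniqueness and existence}
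Write $\bar{S} = S/pS$, which is also the quotient of $\mathit{SH}^*_{u,q}(M,D;\bZ)$ by $p$. Since all $G_w$ are free, $\bar{S}$ is filtered by the submodules $\bar{F}_w = F_w/pF_w$, with graded pieces $\bar{G}_w = G_w/pG_w$. In particular, $\bar{F}_0 = H[u,q]$. Lemma \ref{th:isomorphism} has two consequences. The first is
\begin{equation} \label{eq:generation}
\bar{S} = \sum_{k \geq 0} \nabla^k \bar{F}_1.
\end{equation}
The second, obtained by looking at the term of highest filtration, is
\begin{equation} \label{eq:injective}
\text{if $x \notin \bar{F}_0$ and $0 \neq g \in \bF[u,t]$, then $g(u,\nabla)x \notin \bar{F}_0$.}
\end{equation}
Inverting $q$ gives a map
\begin{equation}
\lambda: \bar{S} \longrightarrow H[u,q^{\pm 1}], \qquad
\lambda(x) = q^{-w}(q^wx) \;\; \text{for $x \in \bar{F}_w$.}
\end{equation}
Its restriction to $\bar{F}_0$ is the inclusion. It is $W$-linear, because of \eqref{eq:weyl-1} and Properties \ref{th:floer}(i).

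\begin{lemma} \label{th:uniqueness}
A $W$-linear endomorphism of $\bar{S}$ which preserves $\bar{F}_0$ and $\bar{F}_1$ is determined by the maps it induces on $\bar{F}_0$ and $\bar{G}_1$.
\end{lemma}

\begin{proof}
Let $\phi$ be an endomorphism for which both induced maps are zero. For $x \in \bar{F}_1$, we have $\phi(x) \in \bar{F}_0$ and $q\phi(x) = \phi(qx) = 0$. Since $q$ acts injectively on $\bar{F}_0$, it follows that $\phi(x) = 0$. Now apply \eqref{eq:generation}.
\end{proof}

\begin{lemma} \label{th:existence}
Let $b \in H[q]$ have degree $2n$. There is a unique $W$-linear endomorphism $\QS_b^{\rel}$ of $\bar{S}$ which takes values in $\bar{F}_0$, and whose restriction to $\bar{F}_0$ is $\QS_b$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{th:uniqueness}. By Lemma \ref{th:q-action}(ii), we have $\lambda(\bar{F}_1) \subset Y$. From \eqref{eq:generation} and Proposition \ref{th:poles}, it then follows that $\QS_b \lambda$ takes values in $Z$. Define $\QS_b^{\rel}$ to be the composition
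\begin{equation} \label{eq:definition}
\bar{S} \xrightarrow{\;\QS_b\lambda\;} Z \subset \bar{F}_0 \subset \bar{S}.
\end{equation}
This is $\bF[u,q]$-linear, and restricts to $\QS_b$ on $\bar{F}_0$.

It remains to check compatibility with $\nabla$. An element $y \in Z$ can be differentiated either in $\bar{S}$ or in $H[u,q^{\pm 1}]$. The first derivative lies in $\bar{F}_0$, by Lemma \ref{th:point} and the case $w = -1$ of Lemma \ref{th:filtered}. Applying $\lambda$ therefore shows that the two derivatives agree. Since $\QS_b\lambda$ commutes with $\nabla$, so does \eqref{eq:definition}.
\end{proof}

\subsection{The comparison}
For $g \in \bF[t]$, form $g(q^{-1}c) \in H[q^{\pm 1}]$ using the quantum product. This has degree $0$, so $q^ng(q^{-1}c)$ is an element of $H[q]$ of degree $2n$.

\begin{theorem} \label{th:main}
For every $g \in \bF[t]$, the following equality of endomorphisms of $\bar{S}$ holds:
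\begin{equation}
q^{np}g(\nabla^p) = \QS^{\rel}_{q^ng(q^{-1}c)}.
\end{equation}
In particular, $q^{np}\bar{S} \subset H[u,q]$, and $q^{np}$ annihilates the $q$-torsion submodule of $\bar{S}$.
\end{theorem}

\begin{proof}
Start with $g = 1$. Both $q^{np}$ and $\QS^{\rel}_{q^n}$ are $W$-linear and preserve $\bar{F}_0$ and $\bar{F}_1$. They agree on $\bar{F}_0$ by Properties \ref{th:steenrod}(i), and both induce zero on $\bar{G}_1$. By Lemma \ref{th:uniqueness}, they are equal. This also proves the last sentence of the theorem, since $H[u,q]$ has no $q$-torsion.

From \eqref{eq:shift} and \eqref{eq:definition}, one sees that for any $b$ of degree $2n$,
\begin{equation}
\QS_b^{\rel}\, \nabla^p = \QS^{\rel}_{q^{-1}c \ast b}.
\end{equation}
The case $g = t^k$ follows by induction, and the general one by additivity.
\end{proof}

\begin{corollary} \label{th:conjecture}
For every prime satisfying \eqref{eq:no-torsion}, $q^{np}f(\nabla^p)$ maps $\mathit{SH}^*_{u,q}(M,D;\bZ)$ to $p\,\mathit{SH}^*_{u,q}(M,D;\bZ)$.
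\end{corollary}

\begin{proof}
By definition, $f(q^{-1}c)$ vanishes with complex coefficients. Because of \eqref{eq:no-torsion}, it also vanishes with coefficients in $R$, and hence in $\bF$. Apply Theorem \ref{th:main} to the reduction of $f$.
\end{proof}

\begin{remark}
We have used the Weinstein condition only to show that $H^*(D;\bZ)$ has no $p$-torsion, and Fukaya categories have not been used at all. For $p \geq n+3$, there is an alternative argument which does use them: by \eqref{eq:injective}, the inclusion $q^{np}\bar{S} \subset H[u,q]$ also follows from \cite[Corollary 1.20]{ps26}.
\end{remark}

\subsection{Sharpness}
Let $f_p \in \bF[t]$ be the monic polynomial of lowest degree such that $f_p(q^{-1}c) = 0$ in $H[q^{\pm 1}]$. It divides the reduction of $f$.

\begin{theorem} \label{th:sharp}
Suppose, in addition to \eqref{eq:no-torsion}, that $p$ does not divide $\int_M c^n$.

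(i) $q^{np-1}\bar{S}$ is not contained in $H[u,q]$, and $q^{np-1}g(\nabla^p) \neq 0$ on $\bar{S}$ for all nonzero $g \in \bF[t]$.

(ii) A polynomial $h \in \bF[u,s,t]$ satisfies $h(u,q^p,\nabla^p) = 0$ on $\bar{S}$ if and only if it is divisible by $s^nf_p(t)$.
\end{theorem}

\begin{proof}
(i) We have $\gamma N^{n-1}\rho(1) = c^n$, so $N^{n-1}$ is nonzero mod $p$. By \eqref{eq:weyl-2}, the endomorphism of $\bar{G}_1$ induced by $q^{np-1}\nabla^{np-1}$ is
\begin{equation}
\prod_{j=1}^{np-1}(N - ju).
\end{equation}
Exactly $n-1$ of the indices $j$ are multiples of $p$, and the corresponding factors equal $N$. The other factors are injective, since $N$ is nilpotent. The product is therefore nonzero, so there is an $x \in \bar{S}$ with
\begin{equation} \label{eq:survivor}
q^{np-1}x \notin \bar{F}_0.
\end{equation}
The second statement follows from this and \eqref{eq:injective}.

(ii) Divisibility is sufficient, by Theorem \ref{th:main}. Conversely, suppose that $h \neq 0$ gives a relation. Write $h = s^j(h_0(u,t) + s\,h_1(u,s,t))$ with $h_0 \neq 0$. If $j<n$, we can multiply by $s^{n-1-j}$ and get
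\begin{equation}
h_0(u,\nabla^p)\,q^{(n-1)p}x \in q^{np}\bar{S} \subset \bar{F}_0.
\end{equation}
By \eqref{eq:injective}, this implies that $q^{(n-1)p}x \in \bar{F}_0$, which contradicts \eqref{eq:survivor}. Hence $h$ is divisible by $s^n$.

Next, let $\sum_{k < \deg(f_p)} r_k(u,s)t^k$ be the remainder of $h$ after division by $f_p(t)$. Apply the relation to $1 \in \bar{S}$, and then apply $\lambda$. Using Theorem \ref{th:main}, we obtain
\begin{equation} \label{eq:remainder}
\sum_{k < \deg(f_p)} r_k(u,q^p)\, \QS_{q^n(q^{-1}c)^{\ast k}}(1) = 0.
\end{equation}
Take a homogeneous basis $(b_j)$ of the even part of $H$, and write
\begin{equation}
q^n(q^{-1}c)^{\ast k} = \sum_j a_{kj}\, q^{n-|b_j|/2}\, b_j, \qquad a_{kj} \in \bF.
\end{equation}
The elements $\QS_{b_j}(1)$ are linearly independent over $\bF[u,q]$, because their constant terms $\mathit{St}(b_j)$ are linearly independent over $\bF[u]$. So \eqref{eq:remainder} says that $\sum_k r_k(u,q^p)a_{kj} = 0$ for each $j$. By definition of $f_p$, the rows of $(a_{kj})$ with $k < \deg(f_p)$ are linearly independent. Hence all $r_k$ vanish, and $h$ is divisible by $f_p(t)$. Since $s^n$ and $f_p(t)$ are coprime, this completes the proof.
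\end{proof}

For instance, take $M = \bC P^n$, a smooth hypersurface $D$ of degree $n+1$, and any prime $p$ not dividing $n+1$. Then all relations between $u$, $q^p$ and $\nabla^p$ are consequences of
\begin{equation}
q^{np}\big(\nabla^{p(n+1)} - (n+1)^{n+1}\big) = 0.
\end{equation}

\end{document}
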